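\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pC}{p_{\mathrm C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\allowdisplaybreaks

\begin{document}

\title[A band-limited test function method]
{A band-limited test function method\\ for waves with arbitrary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fujita-type nonexistence results and lifespan estimates for semilinear
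waves with time-dependent speed and an arbitrary nonnegative, locally integrable
damping. The only requirement on the damping is the divergence of one integral,
and this requirement is necessary. For effective damping, with no assumption on
its derivative, the exponent and the lifespan estimates are sharp.
\end{abstract}

\keywords{damped wave equations, critical exponent, overdamping, lifespan, test functions}
\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}-a(t)\Delta u+b(t)u_t=f(t,x)|u|^p, & t\ge0,\ x\in\R^n,\\
u(0,x)=\eps u_0(x),\quad u_t(0,x)=\eps u_1(x),
\end{cases}
\end{equation}
where $p>1$ and $\eps\in(0,1]$. The question is for which $p$ solutions fail to
be global, however small $\eps$ is.

For $a=b=f=1$ the threshold is the Fujita exponent $1+2/n$, see \cite{TY,Z}, and
the lifespan is known, see \cite{LaZ,LZ}. The same exponent is critical for
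regular \emph{effective} damping \cite{DLR,LNZ}. D'Abbicco and Lucente \cite{DL}
treated general $a$ and $f$. They take $0<b\in\mathcal C^1$ with
\begin{equation}\label{eq:DLb}
\liminf_{t\to\infty}\frac{b'(t)}{b(t)^2}>-1,\qquad
\limsup_{t\to\infty}\frac{tb'(t)}{b(t)}<1,
\end{equation}
put $B(t)=\int_0^t d\tau/b(\tau)$, and suppose that $0<a\lesssim B^{-\alpha}$ and
$f\gtrsim B^\gamma|x|^\delta$, with $\alpha<1$ and $\gamma>-1$. Their Theorem~1
excludes global weak solutions with data of positive mean when
\begin{equation}\label{eq:DLp}
1+\max\Big\{\frac{[\gamma+\alpha]^+}{1-\alpha},\frac{[\delta]^+}{n}\Big\}<p\le
\pC:=1+\frac{2(1+\gamma)}{n(1-\alpha)}+\frac\delta n .
\end{equation}

For $a=f=1$, Ikeda, Sobajima and Wakasugi \cite{ISW} replaced \eqref{eq:DLb} by
$\limsup|b'|/b^2<1$ and $1/b\notin L^1$. They bounded $B$ from above at the
lifespan, and proved the matching lower bound when $|b'|/b^2$ decays like a power
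of $t$. Ikeda and Wakasugi \cite{IW} showed that small solutions are global if
$1/b\in L^1$, the \emph{overdamping} case. The recent extension to equations with
mass in \cite{PCT} requires a monotone $b$ with bounds on two derivatives.

Here we drop all conditions on $b'$, as well as the positivity of $b$, and we
reach the range $1<p\le\pC$. In this generality $B$ is not the right quantity
(Example~\ref{Ex:B}), so we first introduce its substitute.

\begin{Hyp}\label{Hyp}
The coefficients $a,b,f$ are nonnegative and measurable, with
$a\in L^\infty_\loc([0,\infty))$ and $b\in L^1_\loc([0,\infty))$.
\end{Hyp}

Hypothesis~\ref{Hyp} is in force throughout the paper.

\begin{Def}
Let $P=\partial_t^2+b(t)\partial_t$ and
\[
\beta(t)=e^{-\int_0^tb},\qquad
k(t,r)=\int_r^t\frac{\beta(\tau)}{\beta(r)}\,d\tau,\qquad
Kh(t)=\int_0^tk(t,r)h(r)\,dr .
\]
Thus $Kh$ solves $Py=h$ with zero data. We put $K_ah=K(ah)$ and
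\[
\cB=K1,\qquad \cA=Ka,\qquad s(t)=k(t,0),\qquad g(t)=k(\infty,t),\qquad \hat b_1=1/g(0),
\]
with $\hat b_1=0$ if $\beta\notin L^1$.
\end{Def}

\begin{Def}\label{Def:weak}
Let $u_0,u_1\in L^1_\loc$. A function $u$ is a \emph{weak solution} to
\eqref{eq:CP} in $[0,T)$ if $u$ and $F:=f|u|^p$ belong to
$L^1_\loc([0,T)\times\R^n)$ and, for each $\phi\in\mathcal C_c^\infty(\R^n)$, the
functions $U_\phi(t)=\int u\phi\,dx$ and $F_\phi(t)=\int F\phi\,dx$ satisfy
\begin{equation}\label{eq:weak}
U_\phi=\eps\int(u_0+s(t)u_1)\phi\,dx+K_aU_{\Delta\phi}+KF_\phi
\qquad\text{a.e. in }(0,T).
\end{equation}
\end{Def}

This is the integrated form of $PU_\phi=aU_{\Delta\phi}+F_\phi$. Weak solutions in
the sense of \cite{DL} satisfy it, as one sees by using product test functions.
Given $\alpha,\gamma,\delta$ and $p$, we set
\[
\nu=\frac{n(1-\alpha)}2(\pC-p),\qquad
I(t)=\begin{cases}(1+\cB(t))^\nu&\text{if }p<\pC,\\
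1+\log(1+\cB(t))&\text{if }p=\pC,\\ 1&\text{if }p>\pC.\end{cases}
\]

\begin{Thm}\label{Thm:main}
Suppose that $\cB(t)\to\infty$ and that, for some $\alpha<1$, $\gamma>-1$,
$\delta\in\R$ and $\kappa\ge0$,
\begin{itemize}
\item[(i)] $\cA(t)\lesssim(1+\cB(t))^{1-\alpha}$;
\item[(ii)] $f(t,x)\gtrsim\min\{t,1\}^\kappa(1+\cB(t))^\gamma\min\{|x|^\delta,\jb x^\delta\}$;
\item[(iii)] in case $p\le1+\delta/n$, also $a(t)\gtrsim\cB(t)^{-\alpha}$ for large $t$.
\end{itemize}
Let $1<p\le\pC$, and let $u_0,u_1\in L^1$ satisfy
\begin{equation}\label{eq:data}
\int_{\R^n}(u_1+\hat b_1u_0)\,dx>0 .
\end{equation}
Then \eqref{eq:CP} has no global weak solution. If there is a weak solution in
$[0,T)$, then $I(T)\le C\eps^{1-p}$, with $C$ independent of $\eps$ and of the solution.
\end{Thm}

\begin{Rem}
Theorem~\ref{Thm:main} contains Theorem~1 of \cite{DL} and the upper bound of
\cite{ISW} for $1/b\notin L^1$, see Remark~\ref{Rem:DL}. The first lower bound in
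\eqref{eq:DLp} disappears at no cost, and the second disappears under (iii). For
instance, if $a=b=1$ and $f=(1+t)^\gamma$, we get all $1<p\le1+2(1+\gamma)/n$,
whereas the interval \eqref{eq:DLp} is empty for $n\ge3$, $\delta=\alpha=0$ and
$\gamma\ge2/(n-2)$.
\end{Rem}

The next three theorems show in what sense Theorem~\ref{Thm:main} is optimal. By
\emph{energy solution} we mean a solution in
$\mathcal C([0,T),H^1)\cap\mathcal C^1([0,T),L^2)$, and $T_\eps$ is its lifespan.
For such solutions we assume
\begin{equation}\label{eq:GN}
p\le n/(n-2)\quad\text{if }n\ge3 .
\end{equation}

\begin{Thm}\label{Thm:over}
Let $a=f=1$, let $\cB$ be bounded, and assume \eqref{eq:GN}. If
$(u_0,u_1)\in H^1\times L^2$, then $T_\eps=\infty$ for small $\eps$.
\end{Thm}

Theorems \ref{Thm:main} and \ref{Thm:over} together characterize overdamping.

\begin{Cor}
Let $a=f=1$, $1<p\le1+2/n$ and $0\le b\in L^1_\loc$. Let $u_0\in H^1\cap L^1$ and
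$u_1\in L^2\cap L^1$ satisfy \eqref{eq:data}. Then $T_\eps<\infty$ for all
$\eps\in(0,1]$ if, and only if,
\[
\cB(\infty)=\int_0^\infty\int_0^t\exp\Big(-\int_r^tb(\tau)\,d\tau\Big)\,dr\,dt=\infty .
\]
\end{Cor}

This integral is the one in Smith's criterion \cite{Sm} for the asymptotic
stability of $y''+by'+y=0$ with $\inf b>0$.

\begin{Thm}\label{Thm:eff}
Let $\alpha<1$, $\gamma>-1$, $\delta\ge0$, and assume \eqref{eq:GN}. There is
$\mu_0=\mu_0(n,p,\alpha,\delta)$ with the following property. Suppose that
\begin{equation}\label{eq:eff}
\cB(t)\to\infty,\qquad b(t)^2\cB(t)\ge\mu_0\quad\text{for a.e. large }t,
\end{equation}
and let $a=(1+\cB)^{-\alpha}$ and $f=(1+\cB)^\gamma|x|^\delta$. Let
$(u_0,u_1)\in H^1\times L^2$ have compact support, and let $\eps$ be small.
If $p>\pC$, then $T_\eps=\infty$. If $p\le\pC$ and \eqref{eq:data} holds, then
$I(T_\eps)\approx\eps^{1-p}$.
\end{Thm}

In particular, for $a=f=1$ the Fujita exponent is critical, in every dimension,
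for any locally integrable $b$ with $\inf b>0$ which is not overdamping.
If $f$ may be enlarged, then \eqref{eq:GN} is not needed, and $b$ may vanish on
intervals.

\begin{Thm}\label{Thm:super}
Suppose that $\cB\to\infty$ and $(\cB')^2/\cB\to0$. Let $\alpha<1$, $\gamma>-1$,
$\delta\ge0$ and $p>\pC$. Then there are continuous $a,f$ satisfying
{\rm(i)--(iii)}, with $a=1$ if $\alpha=0$, and $L^1$ data satisfying
\eqref{eq:data}, for which \eqref{eq:CP} with $\eps=1$ has a global weak solution.
\end{Thm}

\begin{Rem}
A lower bound such as \eqref{eq:eff} is needed in Theorem~\ref{Thm:eff}, since for
$b=\mu/(1+t)$ with small $\mu$ there is blow-up beyond the Fujita exponent
\cite{IS}. It cannot be replaced by the usual effectiveness condition
$tb(t)\to\infty$, see Example~\ref{Ex:tb}. We do not know whether (iii) can be
dropped, and we make no claim of optimality for $\delta<0$.
\end{Rem}

In \cite{DL,ISW,LNZ} the equation is multiplied by $g$ and by a cut-off function.
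The conditions on $b'$ and the lower bounds on $p$ come from the error terms of
the cut-off. We use instead a positive test function with compactly supported
\emph{Fourier transform}. For such a function \eqref{eq:weak} can be iterated
indefinitely, no error term remains, and the source appears with a positive
weight. This reduces \eqref{eq:CP} to an ordinary integral inequality. Reductions
of this kind are used in \cite{LZ}, through the positivity of the fundamental
solution in low dimension, and in \cite{FIW}. The proof of Theorem~\ref{Thm:over}
follows the scheme of \cite{IW}. That of Theorem~\ref{Thm:eff} combines weighted
energies, as in \cite{TY}, with Fourier splitting \cite{Sch}, and adds a momentum
correction which avoids any division by $b$.

Section~\ref{sec:method} develops the method, and Section~\ref{sec:main} applies
it to Theorem~\ref{Thm:main}. The existence results are proved in
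Section~\ref{sec:exist}. Section~\ref{sec:ex} collects examples.

\subsection{Notation}
\begin{itemize}
\item[-] $\jb x=(1+|x|^2)^{1/2}$, $[y]^+=\max\{y,0\}$, $p'=p/(p-1)$, and
$\|\cdot\|_q$ is the norm of $L^q(\R^n)$.
\item[-] $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.
\item[-] $\phi_R(x)=\phi(x/R)$, and $\Delta^j\phi_R$ stands for $\Delta^j(\phi_R)$.
\end{itemize}

\section{A band-limited test function method}\label{sec:method}

\subsection{The Green function}

Since $b\ge0$, the kernel $k(t,r)$ increases with $t$, and
$0\le k(t,r)\le\min\{t-r,\,g(r),\,s(t)/\beta(r)\}$. Hence $Kh$ is nondecreasing
for $h\ge0$, and
\begin{equation}\label{eq:mono}
K_ah\le\cA\,h\qquad\text{if $h\ge0$ is nondecreasing.}
\end{equation}

\begin{Lem}\label{Lem:k}
We have $\cB'\le\sqrt{2\cB}\le t$. For $0\le t'\le t$,
\begin{equation}\label{eq:tri}
k(t,t')\le\sqrt{2\cB(t)},\qquad
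\int_{t'}^tk(t,r)\,dr\ge\big(\sqrt{\cB(t)}-\sqrt{\cB(t')}\big)^2 .
\end{equation}
If $\cB(t)=4\cB(t')$, then $s(t)\le3s(t')$.
\end{Lem}

\begin{proof}
From $\cB'\ge0$ and $\cB''\le1$ we get $(\cB')^2\le2\cB$, so $\sqrt{2\cB}$ is
$1$-Lipschitz. Let $W$ be the integral in \eqref{eq:tri}. Since
$\partial_rk=bk-1\ge-1$, we have $k(t,r)\ge k(t,t')-(r-t')$. Therefore
$k(t,t')^2\le2W\le2\cB(t)$, and
\[
\cB(t)=\cB(t')+\cB'(t')k(t,t')+W\le\big(\sqrt{\cB(t')}+\sqrt W\big)^2 .
\]
Finally, if $\cB(t)=4\cB(t')$, then $k(t,t')\le2t'$, so that
$s(t)-s(t')=\beta(t')k(t,t')\le2t'\beta(t')\le2s(t')$.
\end{proof}

\begin{Rem}\label{Rem:DL}
If $\beta\in L^1$, then $g'=bg-1$, and by differentiation one checks that
\begin{equation}\label{eq:G}
G(t):=\int_0^tg(r)\,dr=\cB(t)+g(t)\cB'(t).
\end{equation}
Under the assumptions on $b$ of either \cite{DL} or \cite{ISW} one has
$g\approx1/b$, see \cite[Section~3]{DL} and \cite[Section~2]{ISW}. Then $g'$ is
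bounded, so $g^2\lesssim1+G$. Now \eqref{eq:G} and Lemma~\ref{Lem:k} give
$1+\cB\approx1+G\approx1+B$. Moreover, $a\lesssim B^{-\alpha}$ implies
$\cA\le\int_0^tag\lesssim B^{1-\alpha}$, which is (i), and
$f\gtrsim B^\gamma|x|^\delta$ implies (ii) with $\kappa=[\gamma]^+$. Condition
(iii) is void in the range \eqref{eq:DLp}.
\end{Rem}

\subsection{The growth of weak solutions}

Our test functions do not have compact support, so we need some control of $u$
for large $|x|$. In the rest of this section, $f$ satisfies (ii) and $u$ is a
weak solution in $[0,T)$ with $L^1$ data. We fix $N_0>n+|\delta|/(p-1)$ and an
integer $J\ge\max\{1,\kappa/(p-1)\}$.

\begin{Lem}\label{Lem:growth}
Let $0<T_1<T$. Then
\begin{equation}\label{eq:growth}
\int_0^{T_1}\!\!\int(F+t^J|u|)\jb x^{-N_0}\,dx\,dt<\infty .
\end{equation}
If $\phi$ is smooth and $\phi$ and all its derivatives are $O(\jb x^{-N})$ for
some $N>N_0$, then \eqref{eq:weak} holds for $\phi$, and
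\begin{equation}\label{eq:dist}
\int_0^{T_1}|U_\phi|\,dt\le C(u,T_1)\,\sup_x\,\jb x^{N_0}\sum_{j\le J}|\Delta^j\phi(x)| .
\end{equation}
\end{Lem}

\begin{proof}
The constants in this proof may depend on $u$ and $T_1$. Let
$\varphi=([(|x|-1)(4-|x|)]^+)^L$ with an integer $L\ge(2J+2)p'$. Inside its
support, at a small distance $d$ from the boundary, we have
$\Delta^j\varphi\approx d^{L-2j}$ for $j\le J+1$. Hence
$\Delta^j\varphi\ge-C\varphi$ and $|\Delta^j\varphi|\lesssim\varphi^{1/p}$ for
these $j$. Put
\[
d_j=K_a^j1,\qquad\psi(t,x)=\sum_{j=0}^Jd_j(t)\Delta^j\varphi_\rho(x).
\]
Fix $T_2\in(T_1,T)$. On $[0,T_2]$ we have $0\le d_j\lesssim t^{2j}$, so
$\psi\ge\varphi_\rho/2$ for large $\rho$. Let $\zeta(t)=\zeta_0(s(t))$, where
$\zeta_0\ge0$ is smooth, equals $1$ on $[0,s(T_1)]$, vanishes on
$[s(T_2),\infty)$, and satisfies $|\zeta_0'|+|\zeta_0''|\lesssim\zeta_0^{1/p}$.
Then $P\zeta=\beta^2\zeta_0''(s)$.

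By mollification, \eqref{eq:weak} holds for $\mathcal C_c^2$ test functions. We
multiply the equation for $U_{\Delta^j\varphi_\rho}$ by $\beta^{-1}\zeta d_j$,
integrate by parts using $\beta^{-1}Ph=(\beta^{-1}h')'$, and sum over $j$. Since
$Pd_0=0$ and $Pd_j=ad_{j-1}$, we obtain
\[
\iint\beta^{-1}F\zeta\psi+\eps\int u_1\varphi_\rho
=\iint\beta^{-1}u\,\big(2\zeta'\psi_t+\psi P\zeta-\zeta ad_J\Delta^{J+1}\varphi_\rho\big).
\]
The last bracket is $O(t^J(\zeta\varphi_\rho)^{1/p})$, and
$t^Jf^{-1/(p-1)}\lesssim\jb x^{|\delta|/(p-1)}$ for $|x|\ge1$. Young's inequality
gives $\iint F\zeta\varphi_\rho\lesssim\rho^{n+|\delta|/(p-1)}$. Summing over
dyadic $\rho$, and using $|u|\le F+f^{-1/(p-1)}$, we get \eqref{eq:growth}.

Now let $\phi\in\mathcal C_c^\infty$. We can write
\[
U_\phi(t)=c_0+c_1s(t)+\int_t^{T_1}\frac{s(r)-s(t)}{\beta(r)}\,PU_\phi(r)\,dr,
\]
and then $|c_0|+|c_1|\lesssim\int_{T_1/2}^{T_1}(|U_\phi|+|PU_\phi|)\,dt$. It follows
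that, for $1\le i\le J$,
\[
\int_0^{T_1}t^{i-1}|U_\phi|\,dt\lesssim
\int_0^{T_1}\big(t^i|U_\phi|+t^i|U_{\Delta\phi}|+|F_\phi|\big)\,dt .
\]
Applying this $J$ times and using \eqref{eq:growth}, we obtain \eqref{eq:dist}.

For general $\phi$, the standard truncations of $\phi$ and their Laplacians
converge in the norm on the right of \eqref{eq:dist}. So the corresponding
functions $U$ converge in $L^1(0,T_1)$. By \eqref{eq:growth}, they converge a.e.\
to $U_\phi$ and $U_{\Delta\phi}$. We can thus pass to the limit in \eqref{eq:weak}
and \eqref{eq:dist}.
\end{proof}

\subsection{The positivity estimate}

\begin{Lem}\label{Lem:Theta}
Let $N>N_0$ and let $\ell\ge0$ be an integer. There are a smooth function
$\Theta\approx|x|^{2\ell}\jb x^{-N-2\ell}$ and constants $C_0,r_0>0$ such that
\begin{itemize}
\item[(a)] $|\nabla^h\Delta^j\Theta|\le C(h)\,C_0^j\jb x^{-N}$ for all $h,j\ge0$;
\item[(b)] $\Delta^j\Theta\approx|x|^{2\ell-2j}$ for $|x|\le r_0$ and $0\le j\le\ell$.
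\end{itemize}
\end{Lem}

\begin{proof}
Take a nonzero Schwartz function $\varphi\ge0$ with
$\hat\varphi\in\mathcal C_c^\infty$, for instance the squared modulus of a
band-limited Schwartz function. Put
$\Theta=|x|^{2\ell}\,(\varphi*\jb\cdot^{-N-2\ell})$. The convolution is smooth and
comparable to $\jb x^{-N-2\ell}$, so (b) follows by Taylor expansion at $0$.
Since $\hat\Theta$ has compact support, $\Theta=\chi*\Theta$ for some Schwartz
function $\chi$. Hence $\Delta^{j+1}\Theta=\Delta\chi*\Delta^j\Theta$ and
$\nabla^h\Delta^j\Theta=\nabla^h\chi*\Delta^j\Theta$. Now (a) follows, because
$|\omega|*\jb\cdot^{-N}\le C_\omega\jb\cdot^{-N}$ for every Schwartz function $\omega$.
\end{proof}

\begin{Prop}\label{Prop:pos}
There is $q_0>0$, depending only on $\Theta$, with the following property. For
each $R\ge1$ and a.e.\ $t<T$ such that $\cA(t)\le q_0R^2$,
\begin{equation}\label{eq:pos}
\int u(t,x)\Theta_R\,dx\ge\eps\sum_{j\ge0}R^{-2j}K_a^jD_j(t)
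+\frac12\int_0^tk(t,r)\int F(r,x)\Theta_R\,dx\,dr,
\end{equation}
where $D_j(t)=\int(u_0+s(t)u_1)(\Delta^j\Theta)(x/R)\,dx$.
\end{Prop}

\begin{proof}
Let $q=\cA(t)/R^2\le q_0\le1/(2C_0)$. By Lemma~\ref{Lem:growth} we may use
\eqref{eq:weak} for $\phi=\Theta_R,\Delta\Theta_R,\Delta^2\Theta_R,\dots$, and
substitute each identity in the preceding one. After $j$ steps the remainder is
$K_a^jU_{\Delta^j\Theta_R}$. By \eqref{eq:mono}, \eqref{eq:dist} and (a), its
modulus is at most
\[
\cA(t)^{j-1}K_a|U_{\Delta^j\Theta_R}|(t)\le C(u,t,R)\,(C_0q)^{j-1},
\]
which tends to $0$. Thus the left side of \eqref{eq:pos} equals the series in
\eqref{eq:pos} plus $\int_0^t\int F\Psi\,dx\,dr$, where
\[
\Psi=\sum_{j\ge0}R^{-2j}k_j(t,r)(\Delta^j\Theta)(x/R),\qquad k_j(\cdot,r)=K_a^j\,k(\cdot,r).
\]
Here $k(\tau,r)=0$ for $\tau<r$. Each $k_j$ is nonnegative and nondecreasing in
$t$, so $k_{j+1}\le\cA(t)k_j$ by \eqref{eq:mono}. Together with (a) and
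\eqref{eq:growth}, this gives the absolute convergence of all sums and integrals.

It remains to show that $\Psi\ge k\,\Theta_R/2$. If $|x|\ge r_0R$, then
$\Theta_R\gtrsim\jb{x/R}^{-N}$, and the terms with $j\ge1$ add up to at most
$Cq\,k\,\Theta_R$ in modulus. If $|x|\le r_0R$, the terms with $j\le\ell$ are
nonnegative by (b). The terms with $j>\ell$ add up to at most
$Cq\,R^{-2\ell}k_\ell$ in modulus, which is less than half of the $\ell$-th term
when $q_0$ is small. In both cases the claim follows.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{sec:main}

Let $\ell\ge0$ be the least integer with $2\ell+n>\delta/(p-1)$, so that $\ell=0$
exactly when $p>1+\delta/n$. Let $\Theta$ be as in Lemma~\ref{Lem:Theta}. Define
$t_i$ by $\cB(t_i)=4^i$, for $i\ge0$, and put
\[
R(t)^2=M\,4^{i(1-\alpha)}\qquad\text{for }t\in[t_i,t_{i+1}),
\]
with a large $M$ to be fixed. By (i), $\cA(t)/R(t)^2\le C/M$, so \eqref{eq:pos}
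holds with $R=R(t)$ for a.e.\ $t\in[t_0,T)$. No constant below depends on $\eps$
or $u$. The assumption $p\le\pC$ is used only in the last step.

\medskip\noindent\emph{Step 1: the data.}
Let $h(t)=\int(u_0+s(t)u_1)\,dx$. By \eqref{eq:data}, $h/(1+s)$ has a positive
limit at infinity, whether or not $s$ is bounded. We claim that
\begin{equation}\label{eq:Kh}
K_a^jh(t)\gtrsim(1+s(t))\,\cB(t)^{j(1-\alpha)}\qquad\text{for large $t$ and }0\le j\le\ell .
\end{equation}
The case $j=0$ has just been noted. Let $j<\ell$, so that (iii) is available, and
suppose that \eqref{eq:Kh} holds for $t\ge\tau$. In the integral defining
$K_a^{j+1}h(t)$, the interval $[0,\tau]$ contributes at least $-Cs(t)$. The rest
of the integrand is nonnegative, and we keep only $[t',t]$, where
$\cB(t)=4\cB(t')$. By (iii) and Lemma~\ref{Lem:k}, this part is at least
$c(1+s(t))\cB(t)^{j(1-\alpha)-\alpha+1}$. Since $\alpha<1$, the claim follows.

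By dominated convergence, for $j\le\ell$ we have
$D_j=(\Delta^j\Theta)(0)h+o(1)(1+s)$ as $R\to\infty$, uniformly in time. Here
$(\Delta^j\Theta)(0)$ vanishes for $j<\ell$ and is positive for $j=\ell$. For
$j>\ell$ we use $|D_j|\lesssim C_0^j(1+s)$. By \eqref{eq:mono} and \eqref{eq:Kh},
\[
\sum_{j\ge0}R(t)^{-2j}K_a^jD_j(t)\ge\big(cM^{-\ell}-CM^{-\ell-1}-o(1)\big)(1+s(t))
\qquad\text{as }t\to\infty,
\]
with $c,C$ independent of $M$. We fix $M$ large. Then there are $c_0>0$ and $i_*$
such that the sum is at least $c_0$ for $t\ge t_{i_*}$.

\medskip\noindent\emph{Step 2: an integral inequality.}
Write $\Theta^t=\Theta_{R(t)}$. By (ii) and the choice of $\ell$ and $N$,
\[
\int f^{-1/(p-1)}\Theta^t\,dx\lesssim\cB(t)^{-\gamma/(p-1)}R(t)^{n-\delta/(p-1)}
\qquad\text{for }t\ge t_{i_*}.
\]
Since $\nu-1=\gamma+(1-\alpha)(\delta-n(p-1))/2$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
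\int F\,\Theta^t\,dx\gtrsim\cB(t)^{\nu-1}\Big|\int u\,\Theta^t\,dx\Big|^p .
\end{equation}

If $\ell=0$, we work on the interval $[\bar t,T)$ with $\bar t=t_{i_*}$. If
$\ell\ge1$, we work on a single block $[t_i,t_{i+1}]\subset[t_{i_*},T)$, with
$\bar t=t_i$. In both cases $\Theta^t\ge2c_1\Theta^r$ for a.e.\ $r\le t$ in the
interval, with some $c_1>0$. Indeed, in the first case $\Theta\approx\jb x^{-N}$
and $R$ is nondecreasing, while in the second $R$ is constant. The function
\[
y(t)=c_0\eps+c_1\int_{\bar t}^tk(t,r)\int F(r,x)\Theta^r\,dx\,dr
\]
is continuous and nondecreasing, and $\int u\,\Theta^t\,dx\ge y(t)$ a.e.\ by
\eqref{eq:pos} and Step~1. Using \eqref{eq:Holder} and $k(t,r)\ge k(t',r)$, we get
\begin{equation}\label{eq:Volt}
y(t)\ge y(t')+c\int_{t'}^tk(t,r)\cB(r)^{\nu-1}y(r)^p\,dr,\qquad\bar t\le t'\le t .
\end{equation}

\medskip\noindent\emph{Step 3: an upper bound for $y$.}
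Let $[t_i,t_{i+1}]$ be a block in the interval, and put
$\lambda_i=4^{i\nu}y(t_i)^{p-1}$. For $t'\le t$ in this block, \eqref{eq:Volt} and
\eqref{eq:tri} give
\begin{equation}\label{eq:block}
y(t)\ge y(t')+c\,4^{i(\nu-1)}\big(\sqrt{\cB(t)}-\sqrt{\cB(t')}\big)^2y(t')^p .
\end{equation}
So, once $y\ge2^jy(t_i)$, the function $y$ doubles before $\sqrt\cB$ has increased
by more than $2^i(c\lambda_i)^{-1/2}2^{-j(p-1)/2}$. The total increase of
$\sqrt\cB$ on the block is $2^i$, and $y$ is bounded there. Hence the sum of these
increments over $j\ge0$ exceeds $2^i$, that is,
\begin{equation}\label{eq:KO}
\lambda_i=4^{i\nu}y(t_i)^{p-1}\le C .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
If $p<\pC$, then \eqref{eq:KO} gives $4^{i\nu}\lesssim\eps^{1-p}$ whenever
$i\ge i_*$ and $t_{i+1}<T$. This means $I(T)\lesssim\eps^{1-p}$.

If $p=\pC$, then $\nu=0$, and $\ell=0$ because $\gamma>-1$. By \eqref{eq:block},
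$y(t_{i+1})\ge(1+c\lambda_i)y(t_i)$. Since $\lambda_i$ is bounded,
\[
y(t_i)^{1-p}-y(t_{i+1})^{1-p}\ge y(t_i)^{1-p}\big(1-(1+c\lambda_i)^{1-p}\big)
\gtrsim y(t_i)^{1-p}\lambda_i=1 .
\]
Summing over $i$, we see that $[t_{i_*},T)$ contains at most $C\eps^{1-p}$ blocks.
Again $I(T)\lesssim\eps^{1-p}$. In both cases $T<\infty$, since $I(t)\to\infty$.
\qed

\section{Proofs of the existence results}\label{sec:exist}

In Theorems \ref{Thm:over} and \ref{Thm:eff}, $a$ is positive and $\mathcal C^1$,
and $H^1\subset L^{2p}$. The usual local theory applies, since it rests only on
the energy inequality, where $b\ge0$ has the favourable sign. It gives a unique
maximal energy solution, which is a weak solution, has finite speed of
propagation, and has unbounded $H^1\times L^2$ norm if $T_\eps<\infty$. On any
fixed time interval this norm is $O(\eps)$ for small $\eps$.

When $\beta\in L^1$, we put
\[
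Q=\tfrac12u^2+guu_t,\qquad e=a^{-1}u_t^2+|\nabla u|^2,\qquad\pi=u_t\nabla u,
\]
and $\Sigma=\nabla u\otimes\nabla u+\frac12(a^{-1}u_t^2-|\nabla u|^2)\mathrm{Id}$.
The equation and $g'=bg-1$ give
\begin{align}
Q_t&=gu_t^2+ag\,u\Delta u+guF,\label{eq:Q}\\
e_t&=2\dive\pi-(2b+a'/a)\,a^{-1}u_t^2+2a^{-1}u_tF,\label{eq:e}\\
(g\pi)_t&=-\pi+ag\dive\Sigma+gF\nabla u.\label{eq:pi}
\end{align}
Their integrated forms are justified by mollifying in $x$.

\subsection{Proof of Theorem \ref{Thm:over}}
By monotone convergence, $\int_0^\infty g=\cB(\infty)<\infty$. In particular
$\beta\in L^1$, and $g$ is bounded by \eqref{eq:tri}. Let $Z(t)$ be the supremum
over $[0,t]$ of the $H^1\times L^2$ norm of $(u,u_t)$. By \eqref{eq:e} and
$u_tF=\partial_t(|u|^pu)/(p+1)$, we have $\int e\,dx\lesssim\eps^2+Z^{p+1}$.
Since $g\in L^1$, \eqref{eq:Q} gives the same bound for $\int Q\,dx$. As
$u^2\le4Q+4g^2u_t^2$, we obtain $Z^2\lesssim\eps^2+Z^{p+1}$. By continuity,
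$Z\lesssim\eps$ on $[0,T_\eps)$ for small $\eps$. \qed

\subsection{Proof of Theorem \ref{Thm:eff}}

\emph{Step 1: the coefficients.}
Let $\mu=\sqrt{2\mu_0}\ge3$, and let $t$ be large. Since $\sqrt{2\cB}$ is
$1$-Lipschitz, \eqref{eq:eff} gives $b(r)\ge\mu/(\sqrt{2\cB(t)}+r-t)$ for
$r\ge t$. Hence
\[
g(t)\le\sqrt{2\cB(t)}/(\mu-1),\qquad\cB(t)\le G(t)\le2\cB(t),
\]
where we used \eqref{eq:G}. Put $\Lambda=1+\int_0^tag$ and
$\lambda=\Lambda'/\Lambda$. For large $t$ we have
$\Lambda\approx(1+\cB)^{1-\alpha}$ and $\lambda\approx g/(1+\cB)$, with constants
depending only on $\alpha$. Also, $|a'|/a\le|\alpha|\sqrt{2/\cB}\le2|\alpha|b/\mu$.
So, given $\eta\in(0,1)$, if $\mu_0$ is large in terms of $\eta$ and $\alpha$,
there is $\tau_0$ such that
\begin{equation}\label{eq:eta}
ag^2\le\eta\Lambda,\qquad2b+a'/a\ge\lambda/\eta\qquad\text{for a.e. }t\ge\tau_0 .
\end{equation}
Since $\cA\le\Lambda$, Theorem~\ref{Thm:main} applies and gives the upper bound
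for $T_\eps$. It remains to prove that the solution exists as long as
$\eps^{p-1}I(t)$ is smaller than a suitable constant. We work for $t\ge\tau_0$.

\medskip\noindent\emph{Step 2: weighted energies.}
Let $\varkappa=1+n/2$, fix $m\ge\max\{6\varkappa,\delta/(p-1)\}$, and put
\[
z=\frac{|x|^2}\Lambda,\quad w=(1+z)^m,\quad
E_0=\int wu^2,\quad E_1=\Lambda\int w|\nabla u|^2,\quad E_2=\frac\Lambda a\int wu_t^2 .
\]
Then $w_t=-m\lambda(w-(1+z)^{m-1})\le0$ and
\[
|\nabla w|\le m\Lambda^{-1/2}w,\qquad|\nabla^2w|\le C\Lambda^{-1}(1+z)^{m-1},\qquad
|\nabla w_t|\le C\lambda\Lambda^{-1/2}w .
\]
In this step the constants $C,C',C_1$ depend only on $n$ and $m$.

By \eqref{eq:eta}, $|Q-u^2/2|\le u^2/4+\eta\Lambda u_t^2/a$. So \eqref{eq:Q} gives
\[
\frac d{dt}\int wQ\le\lambda\Big(-\frac m4E_0-E_1+(1+m\eta)E_2+C\int(1+z)^{m-1}u^2\Big)+g\int wuF,
\]
and here $C(1+z)^{m-1}\le mw/8+C'$. To estimate $\|u\|_2$, we note that
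$P\hat u=\hat F-a|\xi|^2\hat u$. Since $k(t,r)\le g(r)$, Gronwall's lemma yields
\[
|\hat u(t,\xi)|\le e^{|\xi|^2\Lambda(t)}D(t),\qquad
D(t):=\eps\|u_0\|_1+\eps g(0)\|u_1\|_1+\int_0^tg\|F\|_1\,dr .
\]
Splitting the frequencies at $|\xi|^2=2C'/\Lambda$, we find
$C'\|u\|_2^2\le E_1/2+C\Lambda^{-n/2}D^2$. Therefore
\begin{equation}\label{eq:dQ}
\frac d{dt}\int wQ\le\lambda\Big(-\frac m8E_0-\frac12E_1+(1+m\eta)E_2+C\Lambda^{-n/2}D^2\Big)+g\int wuF .
\end{equation}

Next, let $H=\Lambda\int(we-2g\,\pi\cdot\nabla w)$. Since $2|\pi|\le\sqrt a\,e$, we
have $2g|\pi||\nabla w|\le m\sqrt\eta\,we$. So $H$ lies between $(E_1+E_2)/2$ and
$3(E_1+E_2)/2$ if $m\sqrt\eta\le1/2$. When we differentiate $H$ by means of
\eqref{eq:e} and \eqref{eq:pi}, the two terms $\pm2\Lambda\int\pi\cdot\nabla w$
cancel. The terms $\lambda H$, $2\Lambda ag\int\Sigma:\nabla^2w$ and
$-2\Lambda g\int\pi\cdot\nabla w_t$ are $O(\lambda(E_1+E_2))$, and
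$\int w_te\le0$. By \eqref{eq:eta},
\begin{equation}\label{eq:dH}
H'\le\lambda\Big(C_1(E_1+E_2)-\frac{E_2}\eta\Big)+\frac{2\Lambda}a\int wu_tF-2\Lambda g\int F\,\nabla u\cdot\nabla w .
\end{equation}

Let $\cE=\int wQ+\theta H$, where $\theta(C_1+2\varkappa)=1/2$. We now fix $\eta$
small in terms of $n$ and $m$, and this fixes $\mu_0$. Then
$\cE\approx E_0+E_1+E_2$ and $\cE\le\frac34E_0+2\theta(E_1+E_2)$. From
\eqref{eq:dQ} and \eqref{eq:dH},
\begin{equation}\label{eq:dE}
\cE'+\varkappa\lambda\cE\le C\lambda\Lambda^{-n/2}D^2+g\int wuF
-2\theta\Lambda g\int F\,\nabla u\cdot\nabla w+\frac{2\theta\Lambda}a\int wu_tF .
\end{equation}

\medskip\noindent\emph{Step 3: the nonlinear terms.}
Let $X(t)^2$ be the supremum of $\Lambda^{n/2}(E_0+E_1+E_2)$ over $[\tau_0,t]$.
The function $v=w^{1/2}u$ satisfies
$\|v\|_2+\Lambda^{1/2}\|\nabla v\|_2\lesssim\Lambda^{-n/4}X$. By the choice of $m$,
we have $w^{1/2}F\le(1+\cB)^\gamma\Lambda^{\delta/2}|v|^p$. The
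Gagliardo--Nirenberg inequality for $\|v\|_{2p}$ and
$\|w^{-1/2}\|_2\lesssim\Lambda^{n/4}$ give
\begin{equation}\label{eq:F}
\|F\|_1\lesssim\Lambda^{n/4}\|w^{1/2}F\|_2\lesssim(1+\cB)^{\nu-1}X^p .
\end{equation}
The last term in \eqref{eq:dE} equals
\[
\Pi'-\frac{2\theta}{p+1}\int\partial_t\Big(\frac{\Lambda wf}a\Big)|u|^pu,\qquad
\Pi:=\frac{2\theta\Lambda}{(p+1)a}\int wuF .
\]
Here $\Lambda/a\approx1+\cB$ and $|\partial_t(\Lambda wf/a)|\lesssim(g+\cB')wf$. By
\eqref{eq:F} and the Cauchy--Schwarz inequality,
$|\Pi|\lesssim(1+\cB)^\nu\Lambda^{-n/2}X^{p+1}$ and
\[
(\cE-\Pi)'+\varkappa\lambda(\cE-\Pi)\lesssim
\Lambda^{-n/2}\Big(\lambda D^2+(g+\cB')(1+\cB)^{\nu-1}X^{p+1}\Big).
\]
Since $G\approx\cB$, we have $\int_{\tau_0}^t(g+\cB')(1+\cB)^{\nu-1}dr\lesssim I(t)$.
In particular $D\lesssim\eps+IX^p$. We multiply the last displayed inequality by
$\Lambda^\varkappa$, integrate over $[\tau_0,t]$ and divide by $\Lambda(t)$. As
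$(1+\cB)^\nu\lesssim I$ and $I$ is nondecreasing, we obtain
\[
X^2\lesssim\eps^2+IX^{p+1}+I^2X^{2p}.
\]
By continuity, $X(t)\lesssim\eps$ as long as $\eps^{p-1}I(t)\le c$, with $c>0$
small. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{Thm:super}}
We build a positive supersolution from the classical Gaussian one, and then
define $f$. Since $p>\pC$, there is $\vartheta\in(0,n/2)$ with
$(1-\alpha)(\vartheta(p-1)-\delta/2)\ge1+\gamma$. Take
$N>\max\{n,\delta/(p-1)\}$, and put
\[
V(z)=e^{-|z|^2/4}+\eta\jb z^{-N},\qquad\Phi(\sigma,x)=\sigma^{-\vartheta}V(x/\sqrt\sigma).
\]
The operator $-\Delta-\frac z2\cdot\nabla-\vartheta$ multiplies the Gaussian by
$n/2-\vartheta>0$. It multiplies $\jb z^{-N}$ by a bounded factor which tends to
$N/2-\vartheta>0$ at infinity. So, for small $\eta>0$, we have
$\Phi_\sigma-\Delta\Phi\gtrsim\Phi/\sigma$. Also,
$|\Phi_{\sigma\sigma}|\lesssim\Phi/\sigma^2$.

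Let $\sigma(t)=(S+\cB(t))^{1-\alpha}$, with $S\ge1$, and
\[
a:=P\sigma=(1-\alpha)(S+\cB)^{-\alpha}\Big(1-\frac{\alpha(\cB')^2}{S+\cB}\Big).
\]
The quantity $(\cB')^2/(S+\cB)$ is uniformly small for large $S$. Then
$a\approx(1+\cB)^{-\alpha}$, $\cA=\sigma-\sigma(0)$, and $(\sigma')^2/(a\sigma)$ is
small. The function $u=\Phi(\sigma(t),x)$ satisfies
\[
Pu-a\Delta u=a(\Phi_\sigma-\Delta\Phi)+(\sigma')^2\Phi_{\sigma\sigma}\gtrsim\frac u{1+\cB}.
\]
So $f:=(Pu-a\Delta u)/u^p$ is continuous, and
\[
f\gtrsim(1+\cB)^{-1}\sigma^{\vartheta(p-1)}\jb{x/\sqrt\sigma}^\delta\gtrsim(1+\cB)^\gamma\jb x^\delta .
\]

The data are $0<u_0\in L^1$ and $u_1=0$, so \eqref{eq:data} holds if
$\beta\in L^1$. To check this, let $Y=\int_0^t\beta^{-1}=\cB'/\beta$. Since
$\cB'=o(t)$, we have $Y'/Y=1/\cB'\ge3/t$ for large $t$. Hence $Y\gtrsim t^3$ and
$\beta\lesssim t^{-2}$. \qed

\section{Examples for the damping term}\label{sec:ex}

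In this section $a=f=1$, so that $\nu=1-n(p-1)/2$. We use two facts which are
clear from the definition of $k$. First, $\cB$ decreases when $b$ increases.
Second, if $\int_0^t(b-b_*)$ is bounded, then $b$ and $b_*$ have comparable
functions $k$, $\cB'$ and $\cB$.

\begin{Example}
Let $b$ be any measurable function with $b\approx(1+t)^{-\varrho}$, where
$|\varrho|<1$; for instance $b=2+\sin e^t$, for which $\varrho=0$. Then
$\cB\approx t^{1+\varrho}$ at infinity, and \eqref{eq:eff} holds. For data as in
Theorem~\ref{Thm:eff} we get
\[
T_\eps\approx\eps^{-\frac{p-1}{\nu(1+\varrho)}}\quad\text{if }p<1+\tfrac2n,\qquad
\log T_\eps\approx\eps^{-2/n}\quad\text{if }p=1+\tfrac2n .
\]
If instead $b\not\equiv0$ is periodic, and possibly vanishes on intervals, then
$\cB'\approx1$ at infinity. So Theorems \ref{Thm:main} and \ref{Thm:super} apply.
\end{Example}

\begin{Example}\label{Ex:B}
We always have $\cB\le B$. Indeed, $\int_0^tb(\cB')^2=\cB-(\cB')^2/2\le\cB$, and
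the Cauchy--Schwarz inequality gives $\cB^2\le B\cB$. So the overdamping condition
$1/b\in L^1$ of \cite{IW} implies ours. The converse is false. For $j=1,2$, let
\[
b(t)=1+t^j\big([\sin t^{j+1}]^+\big)^2\in\mathcal C^1 .
\]
Since $b=1$ about half of the time, $B(t)\approx t$. On the other hand,
$\int_0^t(b-b_*)$ is bounded for $b_*=1+t^j/4$.

For $j=2$ it follows that $\cB$ is bounded. Small solutions are then global for
all $p$ satisfying \eqref{eq:GN}, although $1/b\notin L^1$. For $j=1$ we have
$\cB\approx\log t$ at infinity, and Theorem~\ref{Thm:eff} gives
$\log T_\eps\approx\eps^{-(p-1)/\nu}$ for $p<1+2/n$. This lifespan is
exponentially longer than the one suggested by $B$.
\end{Example}

\begin{Example}\label{Ex:tb}
For every $\varrho>0$ there is a damping $b\ge(1+t)^{-\varrho}$ such that no global
weak solution with $L^1$ data satisfying \eqref{eq:data} exists when
$(n-1)(p-1)<2$. This range goes beyond the Fujita exponent.

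Let $\theta_1=0$. Suppose that $b$ is defined on $[0,\theta_j]$, and put
\[
S_j=1+\cB(\theta_j),\qquad L_j=e^{j+S_j},\qquad
\tau_j=\theta_j+L_j^{1/\varrho},\qquad\theta_{j+1}=\tau_j+L_j .
\]
On $(\theta_j,\tau_j]$ let $b\ge1$ be a constant so large that
$\cB(\tau_j)\le S_j$. On $(\tau_j,\theta_{j+1}]$ let $b=1/L_j$. On the latter
interval we have $k(t,r)\gtrsim t-r$ and $\sqrt{\cB(t)}\le\sqrt{S_j}+t-\tau_j$. So,
for large $j$, it contains a block $[t_i,t_{i+1}]$ with
$2^i\approx t_i-\tau_j\approx L_j$.

Suppose that a global solution exists. Steps 1--3 of Section~\ref{sec:main} apply,
with $\ell=0$. Keeping only $r\in[\tau_j,\tau_j+1]$ in \eqref{eq:Volt}, we get
$y(t_i)\gtrsim\eps^pL_jS_j^{\nu-1}$. Then \eqref{eq:KO} gives
\[
L_j^{2-(n-1)(p-1)}\le C(\eps)\,S_j^{(1-\nu)(p-1)},
\]
which is false for large $j$.
\end{Example}

\end{document}
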